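# Scale Invariance And Collapse Of The Orbit Model In Shape Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the orbit model, shapes are compared through a right invariant metric on a group of diffeomorphisms. The usual metrics have a preferred scale, which multiscale models try to remove. We determine what happens when it is removed, in every dimension $d\ge2$. A continuous right invariant pseudo-distance that is invariant under similarities either controls the quasiconformal dilatation or vanishes on all volume preserving deformations. If it is the length distance of an invariant seminorm on vector fields, then it dominates the Teichmüller distance, or it measures only the Jacobian, or it is zero. Every Riemannian metric falls in the last case. Hence the Weil–Petersson metric has no analogue on these groups, and the thin-plate spline energy defines the zero distance. The collapse is already visible with finitely many scales: a kernel spanning $L$ scales puts any two landmark configurations at distance $O(\log L/\sqrt L)$, and this rate is sharp.

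**Contents.** 1. Introduction · 2. Gauges and free transformations · 3. Affine invariant gauges · 4. Intermezzo: Multiscale kernels and splines · 5. Classification of scale-free orbit models · 6. Conclusion · A. Volume preserving maps

## 1. Introduction

The orbit model measures the difference between two shapes by the cheapest deformation of the ambient space carrying one to the other. In Large Deformation Diffeomorphic Metric Mapping [4], the cost comes from a Hilbert space of vector fields. Its kernel has a width, so the result depends on the unit of length. One remedy is to superpose kernels of many widths [7, 19]. Another is to align or normalize the shapes, as in the recent construction [12]. The graded group action framework of Pierron and Trouvé [16] accommodates both, with one group of diffeomorphisms for each scale and an additional group of similarities.

These constructions raise a basic question: is there an orbit model with no preferred scale at all? On the line there is one. The homogeneous Sobolev norm of order $3/2$ gives the Weil–Petersson metric [20], which Sharon and Mumford [18] turned into a metric on plane curves. In dimension $d$ the natural candidate is the homogeneous norm of order $d/2+1$. For $d=2$ this is the bending energy of thin-plate splines [5].

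This paper answers the question for $d\ge2$. We first show (Sections 2 and 3) that an affine invariant distance cannot see volume preserving deformations. We then show (Section 4) that a Hilbert norm spanning many scales makes affine motions almost free, so that all distances tend to zero with the number of scales. For landmarks we find the sharp rate, with constants independent of the shapes. The main results are in Section 5. A continuous, right invariant, similarity invariant pseudo-distance separates points if and only if it controls the quasiconformal dilatation (Theorem 5.1). Length distances fall into three classes (Theorem 5.2), and every Riemannian one is identically zero (Theorem 5.3). Scale-free models do exist, for instance with an $L^1$ coupling of the scales, but they are never Riemannian.

Vanishing geodesic distance was discovered by Eliashberg and Polterovich [10] and by Michor and Mumford [13]. For the inhomogeneous $H^s$ metrics in dimension $d\ge2$ it occurs exactly when $s<1$ [2, 11]. The metrics here have high order, and they collapse because of a symmetry. The closest earlier result is that of Burago, Ivanov and Polterovich [9], who exclude continuous distances invariant under conjugation by the whole diffeomorphism group. We assume only a finite dimensional symmetry.

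Several ingredients are borrowed. The double commutator argument is that of [9, 10], and approximation by shears goes back to Andersén [1]. Bauer and Maor [3] use dilations to bound diameters below the critical order. The treatment of the Jacobian follows the duality and rearrangement method used for Hofer's metric in [8, 15]. The minimality of the Teichmüller distance is a nonlinear counterpart of the extremal property of the Bloch space [17].

## 2. Gauges and free transformations

### 2.1. Gauges and orbit distances

Throughout, $d\ge2$ and $\mathfrak X=C_c^\infty(\mathbb R^d,\mathbb R^d)$. A *path* is a smooth family $(u_t)_{t\in[0,1]}$ in $\mathfrak X$ with supports in a fixed compact set. We denote by $G$ the group of time-one maps of paths, and by $G_{\rm vol}$ the subgroup obtained from divergence-free paths. Convergence in $\mathfrak X$ and $G$ means $C^\infty$ convergence with supports in a fixed compact set.

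We use two standard approximations. The Trotter formula says that $(\exp(v/n)\exp(w/n))^n\to\exp(v+w)$. The time-one map of a path is the limit of the ordered products of the maps $\exp(u_{j/n}/n)$. Both hold in $G$, and in $C^\infty_{\rm loc}$ for fields that are bounded with all their derivatives.

**Definition 2.1 (Gauge).** A *gauge* is a function $\nu:G\to[0,\infty)$ with $\nu(\mathrm{id})=0$ such that

- **(N.1)** $\nu(\varphi^{-1})=\nu(\varphi)$ and $\nu(\varphi\psi)\le\nu(\varphi)+\nu(\psi)$;
- **(N.2)** $\nu(\varphi_n)\to0$ whenever $\varphi_n\to\mathrm{id}$.

It is *invariant* under a diffeomorphism $g$ of $\mathbb R^d$ if $\nu(g\varphi g^{-1})=\nu(\varphi)$ for all $\varphi\in G$.

A gauge is the same thing as a continuous right invariant pseudo-distance $\nu(\psi\varphi^{-1})$. On any shape space on which $G$ acts, it induces
$$D(q,q')=\inf\{\nu(\varphi):\varphi\cdot q=q'\}.$$
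Invariance under $g$ means that applying $g$ to both shapes does not change their distance. All affine maps and similarities acting on gauges are assumed to preserve orientation.

**Definition 2.2 (Length gauge).** Let $\|\cdot\|$ be a continuous seminorm on $\mathfrak X$. Its *length gauge* is
$$\nu(\varphi)=\inf\Big\{\int_0^1\|u_t\|\,dt:\ \varphi\text{ is the time-one map of }(u_t)\Big\}.$$

Property (N.2) follows by using the path $\mathrm{id}+t(\varphi_n-\mathrm{id})$. If the seminorm is invariant under $g_*v=(Dg\,v)\circ g^{-1}$, then $\nu$ is invariant under $g$. For dilations we write
$$U_sv(x)=e^sv(e^{-s}x).$$

Two gauges will serve as references. For an invertible matrix $A$, let $H(A)$ be the ratio of its largest and smallest singular values. Put $H(\varphi)=\sup_xH(D\varphi(x))$. Then $\log H$ is the *Teichmüller gauge*. It is similarity invariant, and it separates points because a compactly supported conformal map is the identity. The second gauge is $\|\log J\varphi\|_\infty$, where $J\varphi=\det D\varphi$.

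Let $Sv$ be the trace-free symmetric part of $Dv$. Differentiating singular values along a flow gives
$$\log H(\varphi)\le2\int_0^1\|Su_t\|_\infty dt,\qquad \|\log J\varphi\|_\infty\le\int_0^1\|\operatorname{div}u_t\|_\infty dt.\tag{2.1}$$

### 2.2. Free transformations

**Definition 2.3 (Free transformations and fields).** A diffeomorphism $g$ of $\mathbb R^d$ is *free* for $\nu$ if, for every compact $K$ and $\varepsilon>0$, some $k\in G$ satisfies $k=g$ on $K$ and $\nu(k)<\varepsilon$. We denote by $\mathcal N$ the set of free diffeomorphisms.

A vector field $X$ is *free* for a seminorm if, for every compact $K$,
$$\inf\{\|v\|:v\in\mathfrak X,\ v=X\text{ on }K\}=0.$$

If a complete field $X$ is free, then $\exp X$ is free for the length gauge. To see this, apply the definition to a compact set containing the trajectories issued from $K$.

We will often cut off in the following way. Suppose that diffeomorphisms $g_n$ converge in $C^\infty_{\rm loc}$ to a diffeomorphism $g$. Let $B$ be a closed ball, and let $\chi\in C_c^\infty$ equal $1$ on $B$. For large $n$, the map $c_n=\mathrm{id}+\chi\cdot(g^{-1}g_n-\mathrm{id})$ belongs to $G$, and
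$$c_n\to\mathrm{id},\qquad g_n=g\,c_n\ \text{ on }B,\qquad g=g_nc_n^{-1}\ \text{ on any given compact subset of }\mathring B.\tag{2.2}$$

**Lemma 2.4.** The set $\mathcal N$ is a group, closed among diffeomorphisms for $C^\infty_{\rm loc}$ convergence. The gauge $\nu$ is invariant under every element of $\mathcal N$.

*Proof.* If $k=g$ on $K$ and $k'=g'$ on $g(K)$, then $k'k=g'g$ on $K$. If $k=g$ on $g^{-1}(K)$, then $k^{-1}=g^{-1}$ on $K$. Thus $\mathcal N$ is a group. It is closed by (2.2) and (N.2).

If $k=g$ on the support of $\varphi$, then $g\varphi g^{-1}=k\varphi k^{-1}$. For $g\in\mathcal N$ this gives $\nu(g\varphi g^{-1})\le\nu(\varphi)+2\varepsilon$ for every $\varepsilon>0$. The same argument applies to $g^{-1}$. ∎

## 3. Affine invariant gauges

### 3.1. Volume preserving deformations

**Theorem 3.1 (Affine invariance).** A gauge invariant under all affine maps vanishes on $G_{\rm vol}$.

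*Proof.* *Step 1: shears are free.* Let
$$\sigma(x)=x+f(\langle\xi,x\rangle)b,$$
with $f$ smooth, $b\ne0$ and $b\perp\xi$. Translations are included. Let $a_n$ be the linear map that divides $b$ by $n$ and fixes $b^\perp$. Then
$$a_n\sigma a_n^{-1}(x)=x+f(\langle\xi,x\rangle)b/n,$$
which tends to the identity in $C^\infty_{\rm loc}$.

Let $B$ be a ball centered at $0$, so that $a_n(B)\subset B$. By (2.2) there are $c_n\to\mathrm{id}$ in $G$ equal to $a_n\sigma a_n^{-1}$ on $B$. The map $a_n^{-1}c_na_n$ equals $\sigma$ on $B$, and its gauge is $\nu(c_n)\to0$.

*Step 2: $G_{\rm vol}\subset\mathcal N$.* Let $v\in\mathfrak X$ be divergence-free. By Fourier inversion,
$$v(x)=(2\pi)^{-d}\int\big(\operatorname{Re}\hat v(\xi)\cos\langle\xi,x\rangle-\operatorname{Im}\hat v(\xi)\sin\langle\xi,x\rangle\big)\,d\xi,\qquad \hat v(\xi)\perp\xi.$$
So $v$ is the $C^\infty_{\rm loc}$ limit of finite Riemann sums $v_j$, each term of which generates shears. Lemma 2.4 and the Trotter formula give $\exp v_j\in\mathcal N$, and then $\exp v\in\mathcal N$. Products and limits give all of $G_{\rm vol}$. In particular, $\nu$ is invariant under $G_{\rm vol}$.

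*Step 3: commutators have gauge zero.* Let $\varphi,\psi\in G_{\rm vol}$ be supported in a ball $K$. Translations are free, so there is $k\in G$ with $k(K)\cap K=\emptyset$ and $\nu(k)<\varepsilon$. Put $\theta=\varphi k\varphi^{-1}k^{-1}$. Invariance under $\varphi$ gives $\nu(\theta)<2\varepsilon$.

The map $k\varphi^{-1}k^{-1}$ is supported in $k(K)$, so it commutes with $\varphi$ and $\psi$. Therefore
$$\varphi\psi\varphi^{-1}\psi^{-1}=\theta\,(\psi\theta^{-1}\psi^{-1}),$$
and the right-hand side has gauge less than $4\varepsilon$. Thus $Z=\{\varphi\in G_{\rm vol}:\nu(\varphi)=0\}$ is a closed normal subgroup with abelian quotient. We write $\equiv$ for equality modulo $Z$.

*Step 4: conclusion.* Let $v,w\in\mathfrak X$ be divergence-free. Every Trotter product is congruent to $\exp v\exp w$, so $\exp(v+w)\equiv\exp v\exp w$. On the support of $v$, any translation $\tau$ agrees with an element of $G_{\rm vol}$, by (A.3). Hence $\exp(\tau_*v)\equiv\exp v$. It follows that
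$$\exp\Big(\sum_jc_j\tau_{j*}v\Big)\equiv\exp v\qquad\text{whenever }\sum_jc_j=1.$$
Fix an even $\rho\in C_c^\infty$, supported in $B(0,1/2)$, with $\rho\ge0$ and $\int\rho=1$. Put $\rho_R=R^{-d}\rho(\cdot/R)$. Passing to the limit in the last congruence gives $\exp(\rho_R*v)\equiv\exp v$. But
$$U_{-\log R}(\rho_R*v)(x)=R^{-d-1}\int\rho(x-y/R)\,v(y)\,dy\longrightarrow0\quad\text{in }\mathfrak X\tag{3.1}$$
as $R\to\infty$. Dilation invariance and (N.2) give $\nu(\exp v)=0$. Products and limits finish the proof. ∎

### 3.2. The Jacobian

For a continuous seminorm, put
$$\kappa=\inf\{\|v\|:v\in\mathfrak X,\ \operatorname{div}v=1\text{ near }0\}.$$

**Theorem 3.2 (Only the Jacobian can survive).** If the length gauge $\nu$ of a continuous seminorm is invariant under all affine maps, then
$$\nu(\varphi)\le24\,\kappa\,\|\log J\varphi\|_\infty\qquad\text{for all }\varphi\in G.$$

The seminorm itself is not assumed to be invariant.

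*Proof.* *Step 1: an invariant seminorm on functions.* Put
$$\|v\|_*=\sup_{t>0}\nu(\exp tv)/t\le\|v\|.$$
This is a seminorm by the Trotter formula. Approximation by products shows that $\nu(\varphi)\le\int_0^1\|u_t\|_*dt$ for any path leading to $\varphi$.

By Theorem 3.1, $\|\cdot\|_*$ vanishes on divergence-free fields. By (A.1), the formula $[\operatorname{div}v]=\|v\|_*$ therefore defines a continuous seminorm on the test functions of mean zero. The gauge is invariant under affine maps and under $G_{\rm vol}$, and these maps have constant Jacobian. Hence $[f\circ g]=[f]$ for all such $g$.

*Step 2: a family of functions of small seminorm.* Let $Q=(0,1)^d$. We claim that
$$[g_1-x_1]\le6\kappa\tag{3.2}$$
for every $g\in G_{\rm vol}$ supported in $Q$, where $g_1$ is the first component of $g$.

Let $\kappa'>\kappa$. Take the divergence of a competitor in the definition of $\kappa$, average it over rotations and dilate it. We obtain a radial function $F(|x|)$ of seminorm at most $\kappa'$, with $F=1$ on $[0,1]$ and $F=0$ on $[e^T,\infty)$ for some $T>0$. The average
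$$f(x)=\frac1{3T}\int_0^{3T}F(e^{-s}|x|)\,ds$$
satisfies $[f]\le\kappa'$. For $T\le\log|x|\le3T$, it equals a constant minus $\log|x|/(3T)$.

Let $\omega$ embed a neighborhood of $[0,1]^{d-1}$ in the unit sphere, and put
$$\iota_0(y)=e^{T(1+y_1)}\omega(y_2,\dots,y_d).$$
We orient $\omega$ so that $J\iota_0>0$. Then $f\circ\iota_0=\text{const}-y_1/3$ on $\bar Q$. The embedding
$$\Phi(y)=\Big(y_1,\ \lambda\int_0^{y_2}J\iota_0(y_1,z,y_3,\dots,y_d)\,dz,\ y_3,\dots,y_d\Big)$$
has Jacobian $\lambda J\iota_0$, and $\Phi(\bar Q)\supset\bar Q$ when $\lambda$ is large. So $\iota_0\circ\Phi^{-1}$ has constant Jacobian near $\bar Q$. By (A.3), it agrees on $\bar Q$ with a map $\iota$ composed of a dilation and an element of $G_{\rm vol}$.

The function $f_1=f\circ\iota$ satisfies $[f_1]\le\kappa'$ and equals $\text{const}-x_1/3$ on $Q$. Thus $g_1-x_1=3(f_1-f_1\circ g)$, which proves (3.2).

*Step 3: $[f]\le24\kappa\|f\|_\infty$ for every test function $f$ of mean zero.* By affine invariance we may assume that $f$ is supported in $Q$. The Hahn–Banach theorem gives a distribution that is bounded by $[\cdot]$ on functions of mean zero and takes the value $[f]$ at $f$. Its mollifications satisfy the same bound, by translation invariance. It is thus enough to prove $\int pf\le24\kappa\|f\|_\infty$ for every smooth $p$ bounded by $[\cdot]$.

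By (3.2) and (A.4),
$$\Big|\int_Qp\,(g_1-g_1')\Big|\le12\kappa$$
for all measure preserving maps $g,g'$ of $Q$. Choose a number $\mu$ and a set $E\subset Q$ of measure $1/2$ with $p\ge\mu$ on $E$ and $p\le\mu$ on $Q\setminus E$. Let $g$ send $E$ to $\{x_1>1/2\}$ and its complement to the other half. Let $g'$ be $g$ followed by the exchange of the two halves by translations. Then $g_1-g_1'$ equals $1/2$ on $E$ and $-1/2$ elsewhere. Hence $\int_Q|p-\mu|\le24\kappa$, and we conclude from $\int pf=\int(p-\mu)f$.

*Step 4: conclusion.* Let $\varphi\in G$, $J=J\varphi$ and $\varepsilon>0$. Choose $b\in C_c^\infty$ with $b\ge0$ and $\int b=1$, supported away from $\varphi$. Put
$$r_t=J^t-b\int(J^t-1).$$
Then $r_0=1$, $r_1=J$, and $r_t-1$ has mean zero. If $\sup b$ is small enough, we have $r_t>0$ and $\|\partial_t\log r_t\|_\infty\le\|\log J\|_\infty+\varepsilon$.

Use the section $\mathsf s$ of (A.2) on a large cube. The velocity of $\psi_t=\mathsf s(r_t)$ satisfies $(\operatorname{div}u_t)\circ\psi_t=\partial_t\log r_t$. Steps 1 and 3 give
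$$\nu(\psi_1)\le24\kappa(\|\log J\|_\infty+\varepsilon).$$
Finally, let $\varphi_t$ be an isotopy from the identity to $\varphi$, supported in the cube. The isotopy $\varphi_t\,\mathsf s(J\varphi_t)^{-1}$ preserves volume and ends at $\varphi\psi_1^{-1}$. Theorem 3.1 gives $\nu(\varphi\psi_1^{-1})=0$. ∎

**Corollary 3.3 (Collapse criterion).** If all affine vector fields are free for a continuous seminorm, then its length gauge is identically zero.

*Proof.* The flows of affine fields generate the orientation preserving affine group. By Lemma 2.4 the gauge is affine invariant. The field $x/d$ is free, so $\kappa=0$. ∎

## 4. Intermezzo: Multiscale kernels and splines

Before turning to exact invariance, we apply the criterion to multiscale models.

### 4.1. Metrics spanning many scales

Fix an integer $m\ge0$ and a constant $M$.

**Definition 4.1.** A translation invariant Hilbertian seminorm on $\mathfrak X$ *spans $L$ scales* if
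$$\|U_sv\|\le M\|v\|_{C^m}\qquad\text{for }0\le s\le L\text{ and all }v\text{ supported in }B(0,1).\tag{4.1}$$

In words, a velocity field of unit strain has bounded cost at each size between $1$ and $e^L$. A partition of unity shows that such a seminorm is continuous, with bounds independent of $L$.

The basic example is the multiscale norm of [7] and [16, Section 4.1], with self-similar layers. For $V=H^k(\mathbb R^d,\mathbb R^d)$ and an integer $k>d/2+2$, it is
$$\|u\|_L^2=\min\Big\{\sum_{l=0}^L\|U_{-l}v_l\|_V^2:\ u=\sum_{l=0}^Lv_l\Big\}.\tag{4.2}$$
It satisfies (4.1) with $m=k$ and $M$ independent of $L$, as one sees by using only the layer $l=\lceil s\rceil$.

**Theorem 4.2 (Collapse of multiscale distances).** For each $L\in\mathbb N$, let $\|\cdot\|_L$ span $L$ scales, with the same $m$ and $M$. Let $\nu_L$ be its length gauge, and $D_L$ the induced distance on configurations of distinct landmarks.

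1. For every $\varphi\in G$, $\nu_L(\varphi)\to0$.
2. There is $C=C(d,m,M)$ such that, for any number of landmarks and any configurations $q,q'$,
$$\limsup_{L\to\infty}\frac{\sqrt L}{\log L}\,D_L(q,q')\le C.$$
3. For the norms (4.2) there is $c=c(d,k)>0$ such that, whenever no invertible affine map sends $q$ to $q'$,
$$\liminf_{L\to\infty}\frac{\sqrt L}{\log L}\,D_L(q,q')\ge c.$$

So, in the stack (4.2), the distance between two affinely different shapes eventually has the same order whether they are nearly identical or unrelated.

The proof rests on a logarithmic cutoff. Fix $\chi\in C_c^\infty(B(0,1/2))$ equal to $1$ on $B(0,1/4)$.

**Lemma 4.3 (Linear fields are cheap).** Suppose that $\|\cdot\|$ spans $L$ scales. Let $l_0\ge0$ and $N\ge1$ be integers with $l_0+N\le L$. For every matrix $B$, some $u\in\mathfrak X$ equals $Bx$ on $B(0,e^{l_0}/4)$ and satisfies
$$\|u\|\le C(d,m,M)\,|B|/\sqrt N.$$

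*Proof.* Let $v(x)=\chi(x)Bx$ and $u=\frac1N\sum_{l=l_0}^{l_0+N-1}U_lv$. For $l<l'$ in this range, put $s=(l+l')/2$ and $\delta=e^{-(l'-l)/2}$. By translation invariance, convolution with the even function $\rho_{e^s}$ is symmetric for the inner product. Hence
$$\langle U_lv,U_{l'}v\rangle=\big\langle U_s(\rho*U_{l-s}v),\,U_{l'}v\big\rangle+\big\langle U_lv,\,U_{l'}(v-\rho_\delta*v)\big\rangle.$$
The fields $\rho*U_{l-s}v$ and $v-\rho_\delta*v$ are supported in the unit ball. Their $C^m$ norms are at most $C\delta^{d+1}|B|$ and $C\delta|B|$ respectively. By (4.1),
$$|\langle U_lv,U_{l'}v\rangle|\le Ce^{-|l-l'|/2}|B|^2,$$
and this also holds for $l=l'$. Summing gives $\|u\|^2\le C|B|^2/N$. ∎

*Proof of Theorem 4.2.* (1) The function $\|v\|'=\limsup_L\|v\|_L$ is a continuous seminorm. Linear fields are free for it, by Lemma 4.3 with $l_0$ and $N$ large. Constant fields are free because $e^{-s}U_s(\chi b)$ equals $b$ on $B(0,e^s/4)$ and has seminorm $O(e^{-s})$.

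By Corollary 3.3, for every $\varepsilon>0$ some path leading to $\varphi$ has $\int\|u_t\|'dt<\varepsilon$. The numbers $\|u_t\|_L$ are bounded uniformly in $t$ and $L$. Fatou's lemma gives $\limsup_L\nu_L(\varphi)\le\varepsilon$.

(2) Choose independent unit vectors $\xi,\eta$ such that the numbers $\langle\xi,q_i\rangle$ are distinct and the numbers $\langle\eta,q_i'\rangle$ are distinct. There is a configuration $q''$ with
$$\langle\xi,q_i''\rangle=\langle\xi,q_i\rangle,\qquad\langle\eta,q_i''\rangle=\langle\eta,q_i'\rangle.$$
By symmetry it suffices to estimate $D_L(q,q'')$. The displacements $b_i=q_i''-q_i$ are orthogonal to $\xi$.

Let $A=\exp((\log L)\xi\xi^T)$, which stretches the direction $\xi$ by the factor $L$. Along this flow the landmarks stay in a ball of radius $O(L)$. For large $L$, Lemma 4.3 with $l_0=N=\lfloor L/2\rfloor$ gives
$$D_L(q,Aq)+D_L(Aq'',q'')\le C(d,m,M)\log L/\sqrt L.$$
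The points $Aq_i$ are at mutual distance at least $R=\delta_0L$, where $\delta_0>0$ depends on $q$. Moreover $Aq_i''=Aq_i+b_i$. For large $L$, the flow of
$$\sum_ib_i\,\chi\big((x-Aq_i)/R\big)$$
carries $Aq$ to $Aq''$. By (4.1) this field has seminorm $O(1/L)$, which does not affect the limit.

(3) The embedding $V\subset C_b^2$ and the Cauchy–Schwarz inequality give a constant $C_V$ with
$$\|Du\|_\infty\le C_V\sqrt{L+1}\,\|u\|_L,\qquad\|D^2u\|_\infty\le2C_V\|u\|_L.$$
The configurations $q$ and $q'$ do not have the same affine relations. After exchanging them if necessary, there are numbers $\lambda_i$ with
$$\sum\lambda_i=0,\qquad\sum\lambda_iq_i=0,\qquad\sum\lambda_iq_i'\ne0.$$
Consider a path of length $\ell$ carrying $q$ to $q'$, and put $a=C_V\sqrt{L+1}\,\ell$. The diameter of $q(t)$ is at most $e^a\operatorname{diam}q$. Let $z(t)=\sum\lambda_iq_i(t)$. Taylor expansion of $u_t$ at $q_1(t)$ gives
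$$|\dot z|\le\|Du_t\|_\infty|z|+C'e^{2a}\|u_t\|_L,$$
with $C'$ independent of $L$. Since $z(0)=0$, Gronwall's lemma gives $|z(1)|\le C'e^{3a}\ell$.

If $\ell\le\log L/(7C_V\sqrt L)$, this bound tends to zero as $L\to\infty$. But $z(1)$ is a fixed nonzero vector. So we can take $c=1/(7C_V)$. ∎

### 4.2. The example of splines

**Corollary 4.4 (Spline energies).** For every real $r\ge d/2+1$, the length gauge of the norm
$$\|v\|^2=\int|\xi|^{2r}|\hat v(\xi)|^2d\xi$$
is identically zero.

*Proof.* We have $\|U_sv\|=e^{s(d/2+1-r)}\|v\|$. So this norm spans $L$ scales for every $L$, with fixed constants. Apply Theorem 4.2(1) to the constant sequence. ∎

For $d=r=2$, Bookstein's bending energy of a landmark displacement [5] is the least energy of an interpolating field. The geodesic distance it defines is therefore zero between any two configurations, although the energy vanishes only on affine displacements.

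**Remark 4.5 (Critical order).** The norms $\|U_{-L}v\|_{H^{d/2+1}}$ also span $L$ scales. Hence, for the usual inhomogeneous metric of order $d/2+1$, the distance from the identity to $x\mapsto\varepsilon\varphi(x/\varepsilon)$ tends to zero with $\varepsilon$, for every $\varphi\in G$.

## 5. Classification of scale-free orbit models

We now return to general gauges and seminorms.

### 5.1. Similarity invariant distances

**Theorem 5.1 (Minimality of the Teichmüller gauge).** Let $\nu$ be a gauge invariant under similarities. Exactly one of the following holds.

1. If $\nu(\varphi_n)\to0$, then $H(\varphi_n)\to1$. In particular, $\nu$ separates points.
2. The gauge $\nu$ vanishes on $G_{\rm vol}$.

No length structure is assumed here. For length gauges the statement is more precise.

**Theorem 5.2 (Trichotomy).** Let $\nu$ be the length gauge of a continuous seminorm invariant under similarities. Exactly one of the following holds.

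1. There is $c>0$ such that $\|v\|\ge2c\|Sv\|_\infty$ for all $v$, and $\nu\ge c\log H$.
2. We have $\kappa>0$ and, for all $\varphi\in G$,
$$\kappa\|\log J\varphi\|_\infty\le\nu(\varphi)\le24\kappa\|\log J\varphi\|_\infty.$$
3. The gauge $\nu$ is identically zero.

The seminorms $\|Sv\|_\infty$ and $\|\operatorname{div}v\|_\infty$ realize the first two cases. Riemannian metrics always fall in the third, even without rotation invariance.

**Theorem 5.3 (No scale-free Riemannian orbit model).** Let $\|\cdot\|$ be a continuous seminorm on $\mathfrak X$, invariant under translations and dilations. If it is Hilbertian, or more generally if its completion is reflexive, then its length gauge is identically zero.

Invariance up to a uniform constant is enough. One replaces the seminorm by its supremum over the group, which is an equivalent invariant seminorm.

**Corollary 5.4 (No higher Weil–Petersson metric).** Every continuous Möbius invariant Hilbertian seminorm on the vector fields of $S^d$, $d\ge2$, defines the zero distance on $\mathrm{Diff}_0(S^d)$.

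**Remark 5.5 (Coupling of the scales).** Let $\psi\ne0$ be a real radial Schwartz function whose Fourier transform is supported in an annulus. The Besov norms
$$\|v\|_{(p)}=\Big(\int_{\mathbb R}\|\psi*U_{-s}v\|_{L^2}^p\,ds\Big)^{1/p}$$
are similarity invariant. For $1<p<\infty$ their completions are reflexive, so their distances vanish. For $p=1$, Calderón's formula gives $\|Dv\|_\infty\le C\|v\|_{(1)}$, and the distance separates points. Within this family, a scale-free model must add the norms of its layers rather than their squares.

### 5.2. Proofs of Theorems 5.1–5.3 and Corollary 5.4

Under conjugation by $SO(d)$, the space of matrices splits as $\mathbb RI\oplus\mathfrak{so}(d)\oplus\mathrm{Sym}_0$, where $\mathrm{Sym}_0$ consists of the trace-free symmetric matrices. This last summand is irreducible, and its dimension exceeds that of each of the other two. Therefore:

**(R)** An $SO(d)$-invariant subspace with nonzero projection on $\mathrm{Sym}_0$ contains $\mathrm{Sym}_0$.

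We also use that $\mathrm{Sym}_0$ generates the Lie algebra $\mathfrak{sl}_d$, so that its exponentials generate $SL_d$.

*Proof of Theorem 5.1.* The two cases exclude each other, since $G_{\rm vol}$ is not trivial.

*Step 1: a gauge on matrices.* For $A\in GL_d^+$, put
$$\nu_0(A)=\inf\{\nu(k):k\in G,\ k=A\text{ near }0\}.$$
This function is symmetric, subadditive and invariant under conjugation by $SO(d)$. It is continuous by (2.2). By dilation invariance, $\nu_0(A)=0$ if and only if $A\in\mathcal N$. We claim that
$$\nu_0(D\varphi(x))\le\nu(\varphi)\qquad\text{for all }\varphi\in G,\ x\in\mathbb R^d.\tag{5.1}$$

By translation invariance we may take $x=0$. Translations are free, by Step 1 of Theorem 3.1 with $a_n(x)=x/n$. So we can compose $\varphi$ with a map that is a translation near $\varphi(0)$ and obtain $\tilde\varphi$ with
$$\tilde\varphi(0)=0,\qquad D\tilde\varphi(0)=D\varphi(0),\qquad\nu(\tilde\varphi)\le\nu(\varphi)+\varepsilon.$$
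The maps $n\tilde\varphi(\cdot/n)$ have the same gauge as $\tilde\varphi$ and converge to $D\varphi(0)$ in $C^\infty_{\rm loc}$. Now (2.2) proves (5.1).

*Step 2: a free matrix that is not conformal.* Suppose that the first case fails. By (5.1) there are $h>1$ and matrices $A_n$ with $\nu_0(A_n)\to0$ and $H(A_n)\ge h$. For $R\in SO(d)$, the commutator
$$C_n(R)=A_nRA_n^{-1}R^{-1}$$
has determinant one and satisfies $\nu_0(C_n(R))\le2\nu_0(A_n)$.

For $R=I$ its dilatation is $1$. If $R$ is the quarter turn in the plane of the two extreme right singular vectors of $A_n$, its dilatation is $H(A_n)^2\ge h$. Since $SO(d)$ is connected, some $R_n$ gives dilatation exactly $h$. The matrices $C_n(R_n)$ then lie in a compact subset of $SL_d$. A limit point $P$ is free and satisfies $H(P)=h$.

*Step 3: all of $SL_d$ is free.* The set $\{A\in SL_d:\nu_0(A)=0\}$ is a closed subgroup normalized by $SO(d)$. Let $\mathfrak z$ be its Lie algebra. For $X\in\mathfrak{so}(d)$, the subgroup contains the curve $Pe^{tX}P^{-1}e^{-tX}$. Hence $PXP^{-1}-X\in\mathfrak z$.

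If all these matrices were antisymmetric, then $P^TP$ would commute with $\mathfrak{so}(d)$ and would be scalar. This contradicts $H(P)>1$. By (R), $\mathfrak z$ contains $\mathrm{Sym}_0$, so $SL_d\subset\mathcal N$.

By Lemma 2.4, $\nu$ is invariant under $SL_d$. Together with the similarities, this gives all affine maps. Theorem 3.1 yields the second case. ∎

*Proof of Theorem 5.2.* For a matrix $B$, put
$$\|B\|_0=\inf\{\|v\|:v\in\mathfrak X,\ v=Bx\text{ near }0\}.$$
This is an $SO(d)$-invariant seminorm. By dilation invariance, its kernel consists of the free linear fields. We first show that
$$\|Dv(x)\|_0\le\|v\|.\tag{5.2}$$
Take $x=0$ and $B=Dv(0)$. Constant fields are free, since $\|e^{-s}U_s(\chi b)\|=e^{-s}\|\chi b\|$. At an arbitrarily small cost we may therefore assume that $v(0)=0$. Then $U_sv\to Bx$ in $C^\infty_{\rm loc}$ as $s\to\infty$. The field $U_sv+\chi\cdot(Bx-U_sv)$ equals $Bx$ near $0$ and has seminorm at most $\|v\|+o(1)$. This proves (5.2).

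Suppose that the kernel of $\|\cdot\|_0$ has zero projection on $\mathrm{Sym}_0$. In finite dimension, that projection is then bounded by a multiple of $\|\cdot\|_0$. Now (5.2) and (2.1) give the first case.

Otherwise the kernel contains $\mathrm{Sym}_0$, by (R). Then $SL_d\subset\mathcal N$, so $\nu$ is affine invariant and Theorem 3.2 gives the upper bound. The definition of $\kappa$ gives $\|B\|_0\ge\kappa|\operatorname{tr}B|$. By (5.2) we have $\|v\|\ge\kappa\|\operatorname{div}v\|_\infty$, and (2.1) gives the lower bound. We are in the second case if $\kappa>0$, and in the third if $\kappa=0$.

The three cases have different zero sets, so they exclude each other. ∎

*Proof of Theorem 5.3.* Let $E$ be the completion of $\mathfrak X$ modulo the kernel of the seminorm. The dilations $U_s$ and the translations $T_a$ act on $E$ as strongly continuous groups of isometries.

We first show that no nonzero $w\in E$ is fixed by all dilations. For such a vector, Mautner's argument gives
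$$\|T_aw-w\|=\|U_s(T_{e^{-s}a}w-w)\|\longrightarrow0\qquad(s\to\infty).$$
So $w$ is also fixed by translations, and $\rho_R*w=w$ for all $R$. On the other hand, (3.1) and dilation invariance show that $\|\rho_R*v\|\to0$ for every $v\in\mathfrak X$. These convolutions are contractions, so the same holds on $E$. Thus $w=0$.

Now let $v(x)=\chi(x)Bx$ and
$$v_N=\frac1N\int_0^NU_sv\,ds.$$
These fields equal $Bx$ on $B(0,1/4)$. They are bounded in $E$, and $\|U_\sigma v_N-v_N\|\le2|\sigma|\,\|v\|/N$. By reflexivity, a subsequence converges weakly. Its limit is fixed by dilations, so it is zero.

By Mazur's lemma, some convex combinations of the $v_N$ tend to zero in norm. They still equal $Bx$ on $B(0,1/4)$. Dilating them shows that $Bx$ is free. Constant fields are free as in the previous proof. Corollary 3.3 concludes. ∎

*Proof of Corollary 5.4.* Stereographic projection identifies the complement of any point with $\mathbb R^d$. The restriction of the seminorm to $\mathfrak X$ satisfies the hypotheses of Theorem 5.3. So every isotopy supported away from a point ends at distance zero from the identity. By fragmentation, the endpoints of such isotopies generate $\mathrm{Diff}_0(S^d)$. ∎

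## 6. Conclusion

In dimension at least two, an orbit model cannot be at once Riemannian, scale-free and nondegenerate. The quadratic coupling of scales makes linear maps free. Linear maps then make shears free, and shears give all volume preserving motions. On the line there are no shears, and the Weil–Petersson metric survives. In higher dimension, a scale-free distance must control the dilatation, as the $L^1$ coupling of Remark 5.5 does.

The results concern distances induced from the ambient group that are finite and continuous on all smooth compactly supported deformations. They do not cover intrinsic metrics on curves and surfaces, nor Gaussian stacks with a finest width, whose spaces contain no test fields. The rate $\log L/\sqrt L$ is proved here only for landmarks. For curves, surfaces and images, Theorem 4.2 gives convergence to zero within each orbit, and we leave the rate open.

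## Appendix A. Volume preserving maps

We collect the classical facts used in Section 3. Here $Q$ is an open cube.

**(A.1) Solving the divergence equation** [14]. There is a continuous linear map $\mathsf R$ from the functions of mean zero in $C_c^\infty(Q)$ to $C_c^\infty(Q,\mathbb R^d)$ such that $\operatorname{div}\mathsf Rf=f$.

**(A.2) Prescribing the Jacobian** [14]. Let $r>0$ be smooth, with $r-1\in C_c^\infty(Q)$ of mean zero. Let $\mathsf s(r)$ be the inverse of the time-one map of
$$-\frac{\mathsf R(r-1)}{1+\tau(r-1)},\qquad\tau\in[0,1].$$
The continuity equation gives $J\mathsf s(r)=r$. Moreover $\mathsf s(r)\in G$, $\mathsf s(1)=\mathrm{id}$, and $\mathsf s$ depends smoothly on parameters.

**(A.3) Extension of embeddings.** An embedding $\iota$ of a neighborhood of $\bar Q$ with $J\iota=1$ agrees on $\bar Q$ with an element of $G_{\rm vol}$.

To prove this, take $0\in Q$ and a convex neighborhood $W$ of $\bar Q$ on which $\iota$ is defined. Use a translation, the family $(\iota(tx)-\iota(0))/t$ and a path in $SL_d$. Together they join the inclusion of $W$ to $\iota$ through embeddings $\iota_t$ of Jacobian one. Let $X_t$ be the velocity on $\iota_t(W)$. Its contraction with the volume form is a closed $(d-1)$-form. The Poincaré lemma on $W$ gives a primitive that is smooth in $t$. Cutting off this primitive gives a divergence-free path equal to $X_t$ near $\iota_t(\bar Q)$.

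**(A.4) Density** [6]. For $d\ge2$, every measure preserving map of $Q$ into itself is an $L^2$ limit of time-one maps of smooth divergence-free paths compactly supported in $Q$.

## References

1. E. Andersén. Volume-preserving automorphisms of $\mathbb C^n$. *Complex Variables* 14, 1990.
2. M. Bauer, P. Harms, S. C. Preston. Vanishing distance phenomena and the geometric approach to SQG. *Arch. Ration. Mech. Anal.* 235, 2020.
3. M. Bauer, C. Maor. Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics. *Calc. Var. PDE* 60, 2021.
4. M. F. Beg, M. I. Miller, A. Trouvé, L. Younes. Computing large deformation metric mappings via geodesic flows of diffeomorphisms. *Int. J. Comput. Vis.* 61, 2005.
5. F. L. Bookstein. Principal warps: thin-plate splines and the decomposition of deformations. *IEEE Trans. Pattern Anal. Mach. Intell.* 11, 1989.
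6. Y. Brenier, W. Gangbo. $L^p$ approximation of maps by diffeomorphisms. *Calc. Var. PDE* 16, 2003.
7. M. Bruveris, L. Risser, F.-X. Vialard. Mixture of kernels and iterated semidirect product of diffeomorphisms groups. *Multiscale Model. Simul.* 10, 2012.
8. L. Buhovsky, Y. Ostrover. On the uniqueness of Hofer's geometry. *Geom. Funct. Anal.* 21, 2011.
9. D. Burago, S. Ivanov, L. Polterovich. Conjugation-invariant norms on groups of geometric origin. *Adv. Stud. Pure Math.* 52, 2008.
10. Y. Eliashberg, L. Polterovich. Bi-invariant metrics on the group of Hamiltonian diffeomorphisms. *Internat. J. Math.* 4, 1993.
11. R. L. Jerrard, C. Maor. Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups. *Ann. Global Anal. Geom.* 55, 2019.
12. S. Joshi, P. W. Michor, S. Sommer. Landmark shape spaces with induced metrics. arXiv:2607.28064, 2026.
13. P. W. Michor, D. Mumford. Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms. *Doc. Math.* 10, 2005.
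14. J. Moser. On the volume elements on a manifold. *Trans. Amer. Math. Soc.* 120, 1965.
15. Y. Ostrover, R. Wagner. On the extremality of Hofer's metric on the group of Hamiltonian diffeomorphisms. *Int. Math. Res. Not.*, 2005.
16. T. Pierron, A. Trouvé. The graded group action framework for sub-Riemannian orbit models in shape spaces. arXiv:2406.16930, 2024.
17. L. A. Rubel, R. M. Timoney. An extremal property of the Bloch space. *Proc. Amer. Math. Soc.* 75, 1979.
18. E. Sharon, D. Mumford. 2D-shape analysis using conformal mapping. *Int. J. Comput. Vis.* 70, 2006.
19. S. Sommer, F. Lauze, M. Nielsen, X. Pennec. Sparse multi-scale diffeomorphic registration: the kernel bundle framework. *J. Math. Imaging Vision* 46, 2013.
20. L. A. Takhtajan, L.-P. Teo. Weil–Petersson metric on the universal Teichmüller space. *Mem. Amer. Math. Soc.* 183, 2006.
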